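\documentclass[10pt,aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\par\smallskip\noindent\emph{Proof.}\ }
\newcommand{\pfend}{\hfill$\square$\par\medskip}
\begin{document}

\title{Sedimentation equilibrium of a suspension of rods: Rigorous laws for a continuous two-dimensional problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibrium sediment of infinitely thin hard rods in two dimensions is analyzed without virial or local-density approximations. Monte Carlo simulations had suggested that its density grows with the sedimentation rate as a power law with exponent $0.987\pm0.019$. Here, the height of the sediment is proved to be $\lambda\ln[n+n^2/(1+\lambda)]+O(1+\lambda)$, where $\lambda$ is the sedimentation length, $n$ is the mean number of rods per unit length of the base, and the rod length is 1. The exponent tends to exactly 1 at high rates, while at low rates the power law has a logarithmic correction. For weak gravity, the limiting profile and the constant term of the height follow from a proof that the pressure of dense hard needles is asymptotic to $2\rho k_BT$. For strong gravity, the mean height of a rod in a wide cell approaches $2\lambda$ at any load. The deviation from perfect alignment then falls as the inverse square of the rate, and the conductivity anisotropy of a bridged film grows as its square.
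\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

Settling under gravity or in a centrifuge is a common way to concentrate colloids and to deposit films. The final state is governed by the sedimentation length~\cite{Perrin},
\begin{equation}
\lambda=\frac{k_BT}{mg},
\end{equation}
where $mg$ is the buoyant weight of a particle and $k_BT$ is the thermal energy. The density of a dilute suspension falls with height as $e^{-y/\lambda}$. For rods of length $l$, the strength of gravity is measured by the P\'eclet number $\Pe=l/\lambda$. By the Einstein relation, it is proportional to the sedimentation rate $u$.

Rods align as they become crowded~\cite{Onsager}. In two dimensions (2D), this ordering has been studied by Onsager's second-virial theory~\cite{Kayser} and by Monte Carlo (MC) simulation~\cite{Frenkel,Khandkar,Vink}. The second-virial theory is not exact in 2D, even for rods of zero width (needles)~\cite{Frenkel}. Proofs of nematic order are available for lattice rods with two orientations~\cite{Disertori,He}.

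Sediments of rods have mostly been calculated by treating each horizontal slice as a bulk fluid~\cite{Baulin,Allen,Savenko,Eckert}. In three dimensions, Onsager's theory gives the pressure $P=3\rho k_BT$ for a dense nematic of number density $\rho$~\cite{Vroege}. Baulin and Khokhlov deduced from it a profile with decay length $3\lambda$~\cite{Baulin}. The same reasoning in 2D suggests $P=2\rho k_BT$ and the length $2\lambda$, so these values are expected at that level of approximation. However, the slice picture requires $\Pe\ll1$. The direction of alignment is also not obvious, since a gradient of activity turns needles along the gradient~\cite{Khandkar}.

The 2D problem was simulated by Lebovka, Tarasevich, Bulavin, Kovalchuk, and Vygornitskii~\cite{Lebovka}. They fitted the saturated density of the sediment, divided by the initial density $\rho_i$, by
\begin{equation}\label{eq:fit}
\rho_m^*\propto u^\beta,\qquad \beta=0.987\pm0.019 .
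\end{equation}
They distinguished a diffuse sediment (zone I, $\Pe<1$) from a compact, aligned film (zone II, $\Pe>1$) with anisotropic electrical conductivity. The exact exponent, the dependence on $\rho_i$, and the laws for the order parameter and the anisotropy were not determined.

This paper derives such laws from the Boltzmann distribution. The fit~\eqref{eq:fit} is replaced by a two-sided estimate whose constants are independent of the rate, the load, and the size of the cell. The relation $P\sim2\rho k_BT$, for which no earlier proof appears to exist, is established along the way.

Section~\ref{sec:model} defines the model and provides two lemmas. The results are stated, proved, and compared with simulations in Sec.~\ref{sec:results}. Section~\ref{sec:conclusion} gives a summary and lists what remains open.

\section{Statistical model\label{sec:model}}

The geometry follows Ref.~\cite{Lebovka}. Lengths are measured in units of $l$, so $\Pe=1/\lambda$. This P\'eclet number is a constant multiple of the one used there. A rod is a unit segment with center $(x,y)$ and angle $\theta\in(-\pi/2,\pi/2]$ to the horizontal. The coordinate $x$ has an integer period $L\ge4$. Rods cannot intersect each other or the hard walls at $y=0$ and $y=H$. The bottom wall requires
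\begin{equation}\label{eq:floor}
|\sin\theta|\le2y ,
\end{equation}
so a rod centered below a height $h$ stays below $h'=h+\min(h,1/2)$.

The stationary state of Brownian rods has the partition function
\begin{equation}
\Xi=\sum_{N\ge0}Z_N,\qquad
Z_N=\frac{z^N}{N!}\int\chi\prod_{i=1}^N e^{-y_i/\lambda}\,dx_i\,dy_i\,d\theta_i ,
\end{equation}
where $\chi=1$ for admissible configurations and $\chi=0$ otherwise. Except in Result~6, $N$ fluctuates, and the activity $z$ is set by the load $n=\langle N\rangle/L\ge1$. For a uniformly filled cell, $n=\rho_iH$. Put
\begin{equation}
\Lambda=\ln\left(n+\frac{n^2}{1+\lambda}\right).
\end{equation}
The sediment is assumed to fit in the cell, in the sense that $H\ge\lambda(\Lambda+2)+1$. The value $H=\infty$ is allowed.

Let $n(h)$ be the mean number of centers above $h$ per unit length of the base. A bar denotes an average per rod, e.g., $\bar y=\langle\sum y_i\rangle/\langle N\rangle$. The order parameter is $S=\overline{\cos2\theta}$. Let $Y$ be the height of the highest center in a column of unit width, with $Y=0$ for an empty column. As in Ref.~\cite{Lebovka}, the height of the front and the normalized density are
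\begin{equation}
H_f=\langle Y\rangle,\qquad \rho_m^*=H/H_f .
\end{equation}
The letters $c$ and $C$ denote positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

For a set $\mathcal A$ of rod positions, $\Xi[\mathcal A;t]$ denotes the partition function of rods in $\mathcal A$ at activity $tz$. The argument $t=1$ is omitted. Four elementary properties will be used. The first three are standard for repulsive particles~\cite{Ruelle,Widom}, and the fourth adapts the affine rescaling familiar for parallel particles~\cite{Lebowitz}.

(i) $\Xi[\mathcal A\cup\mathcal B]\le\Xi[\mathcal A]\,\Xi[\mathcal B]$, with equality if rods of $\mathcal A$ cannot meet rods of $\mathcal B$.

(ii) If the rods outside $\mathcal A$ are frozen, the others have the partition function $\Xi[\mathcal A']\ge1$, where $\mathcal A'\subset\mathcal A$ consists of the unobstructed positions. Hence their number obeys $\langle2^{N_{\mathcal A}}\rangle\le\Xi[\mathcal A;2]$, and $\langle N_{\mathcal A}\rangle\le\log_2\Xi[\mathcal A;2]$ by Jensen's inequality.

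(iii) The probability that no rod enters a region $D$ is at most $1/Z_1[D]$, where $Z_1[D]$ is the total weight of one rod inside $D$. Indeed, such a rod can be added to every configuration in this event.

(iv) The map $(x,y)\to(rx,sy)$ keeps disjoint rods disjoint, and so does trimming rods about their centers. The map is one-to-one on $(x,y,\theta)$. It multiplies the length of a rod by $q$ and has Jacobian $J$, where
\begin{equation}
q^2=r^2\cos^2\theta+s^2\sin^2\theta,\qquad J=r^2s^2/q^2 .
\end{equation}

The estimates involve the functions
\begin{equation}
I(W)=\sum_{k\ge0}\frac{W^k}{(k!)^2},\qquad \Phi(W)=\min(W,\sqrt W).
\end{equation}
Since $\cosh\sqrt W\le I(W)\le\min(e^W,e^{2\sqrt W})$, one has $\ln I\asymp\Phi$. Also, $\Phi(tW)/\Phi(W)$ lies between $t$ and $\sqrt t$. Finally, put
\begin{equation}
\kappa=\min(\lambda,\tfrac14),\qquad A=\frac\lambda\kappa\asymp1+\lambda,\qquad
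w(h)=z\kappa^2e^{-h/\lambda},\qquad M(h)=1+\frac{\min(h,1)}{\lambda}.
\end{equation}

\head{Lemma 1} \emph{Let $\mathcal U_h$ be the set of rods centered above $h\ge0$, and $\mathcal V_h$ the set of rods lying entirely above $h$. For every $z>0$,}
\begin{equation}
\ln\Xi[\mathcal U_h]\le CLA\,\Phi\big(M(h)^2w(h)\big),\qquad
\ln\Xi[\mathcal V_h]\ge cLA\,\Phi\big(w(h)\big),
\end{equation}
\emph{where the second bound requires $h+2\lambda\le H$.}

\pf Consider the rods centered in a cell of width $1/4$ and height $\kappa$, with its base at height $y_0$. By Eq.~\eqref{eq:floor}, they have $|\sin\theta|\le4\kappa M(y_0)$.

Those with $|\theta|\le\pi/4$ cross the two vertical lines at distance $1/5$ from the middle of the cell, because $1/8+1/5<1/\sqrt8$. The crossing heights $a$ and $b$ lie in an interval of length $C\kappa M(y_0)$, and $dy\,d\theta=\frac52\cos^2\theta\,da\,db$ at fixed $x$. Disjoint rods have their $a$'s and $b$'s in the same order, which costs a factor $1/k!$ for $k$ rods. Their partition function is therefore at most $I\big(CM(y_0)^2w(y_0)\big)$.

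Rods with $|\theta|>\pi/4$ occur only if $\kappa M(y_0)\ge c$. The same argument with two horizontal lines bounds their partition function by $I(Cze^{-y_0/\lambda})$, which is again at most $I\big(CM(y_0)^2w(y_0)\big)$.

Now apply (i) to $4L$ columns of cells with $y_0=h+j\kappa$, $j\ge0$. Since $M(y_0)\le(1+j/A)M(h)$, the $j$th cell contributes at most $C(1+j/A)e^{-j/2A}\Phi\big(M(h)^2w(h)\big)$ to the logarithm. Summation gives the first bound.

For the second bound, place $\lfloor L/2\rfloor\lceil A\rceil$ disjoint boxes of width 2 and height $\kappa$ between $h$ and $h+2\lambda$. In each box, draw $k$ chords from the left side to the right side, with their ends in the same order. Put one rod on each chord, with its center in the middle half of the box. These rods are disjoint and lie in the box. As $dy\,d\theta\ge\frac14da\,db$, each box contributes a factor of at least $I\big(cw(h)\big)$. \pfend

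The second lemma will be needed to turn bounds into exact asymptotics. It states that almost all rods can be enclosed in thin trapezoids, taken from a list that does not depend on the number of rods.

\head{Lemma 2} \emph{Let $B_R$ be a closed square of side $R>1$, and let $0<\epsilon<1/10$. Call the central part of length $1-4\epsilon$ of a rod its core. There is a finite list of families with the following properties. Each family consists of finitely many disjoint open trapezoids, each contained in a strip of width $\epsilon$, with total area at most $R^2+\epsilon$. For every configuration of disjoint rods in $B_R$, some family contains the cores of all but at most a fraction $\epsilon$ of the rods.}

\pf The unit segments in $B_R$ form a compact space. Say that two segments cross if they are not parallel and share a point interior to both. Crossing pairs form an open set. Hence the probability measures $\mu$ for which $\mu\otimes\mu$ vanishes on this set form a weakly compact set $\mathcal M$. It contains the empirical measure of every nonempty configuration.

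Fix $\mu\in\mathcal M$. No two segments of its support cross. On each line, take the union of those segments of the support that lie on it, with their ends removed, and call its components \emph{leaves}. Leaves are pairwise disjoint open segments of length at least 1. The map from a segment to its leaf is Borel. Indeed, the leaf is the increasing limit of the sets reached by chains of $k$ collinear segments of the support with steps at most $1-1/k$, and the extents of these sets are semicontinuous.

By Lusin's theorem and inner regularity, there are finitely many disjoint compact sets $F_j$ of leaves that carry mass greater than $1-\epsilon$, and within each of which the ends of the leaves agree to $\epsilon/4$. For each $j$, choose axes in which one leaf of $F_j$ is $(0,T)\times\{0\}$. Cut all leaves of $F_j$ to the range $\epsilon\le x\le T-\epsilon$. A cut leaf still contains the core of every rod on that leaf. The union $E_j$ of the cut leaves is compact. The sets $E_j$ are disjoint, so their mutual distances exceed $3d$ for some $d>0$.

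The cut leaves of $F_j$ are disjoint, so the height $b$ of the right end is a continuous increasing function of the height $a$ of the left end. Divide them into finitely many consecutive groups in which $a$ and $b$ vary by less than $d$. Choose dividing values of $a$ that carry no mass, and discard neighborhoods of these values so small that the remaining mass still exceeds $1-\epsilon$. The convex hulls of the groups are trapezoids, possibly degenerate. They lie in $B_R$, within distance $d$ of $E_j$, and in the strip $|y|\le\epsilon/4$. Their closures are disjoint, so a slight enlargement gives a family of the required kind.

The rods whose cores lie in this family form an open set. Its mass therefore exceeds $1-\epsilon$ for all measures near $\mu$. Finitely many such neighborhoods cover $\mathcal M$. \pfend

\section{Results and Discussion\label{sec:results}}

The first two results hold in both zones.

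\head{Result 1 (density profile)} \emph{The activity satisfies $Aw(0)\asymp e^\Lambda$. With}
\begin{equation}
G(h)=\min\left\{e^{\Lambda-h/\lambda},\ \sqrt{1+\lambda}\;e^{(\Lambda-h/\lambda)/2}\right\},
\end{equation}
\emph{one has}
\begin{equation}\label{eq:profile}
c\,e^{-2M(h)}G(h)\le n(h)\le C\,M(h)^2G(h),
\end{equation}
\emph{where the lower bound requires $h'+2\lambda\le H$.}

\pf Write $M=M(h)$ and $w=w(h)$. Property (ii) and Lemma~1 give $n(h)\le CM^2A\,\Phi(w)$.

For the lower bound, freeze the rods centered below $h$. They stay below $h'$, so the unobstructed set satisfies $\mathcal V_{h'}\subset\mathcal A'\subset\mathcal U_h$. The function $\ln\Xi[\mathcal A';t]$ is convex in $\ln t$, and its slope at $t=1$ is the conditional mean number of rods. Hence, for $t<1$,
\begin{equation}
Ln(h)\ln(1/t)\ge\ln\Xi[\mathcal V_{h'}]-\ln\Xi[\mathcal U_h;t]
\ge LA\left[c\,\Phi(e^{-M}w)-C\,\Phi(tM^2w)\right].
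\end{equation}
Take $t=\epsilon e^{-M}/M^2$ with a small absolute constant $\epsilon$. Then the second term is at most half of the first, and $\ln(1/t)\le CM$. This gives $n(h)\ge ce^{-2M}A\,\Phi(w)$.

At $h=0$, the two bounds read $n\asymp A\,\Phi(w(0))$. Thus $Aw(0)\asymp n+n^2/A\asymp e^\Lambda$, and so $A\,\Phi(w(h))\asymp G(h)$. \pfend

Since $M\le1+\Pe$, Eq.~\eqref{eq:profile} determines the whole profile in zone I up to absolute constants. For $n\ge1+\lambda$, a dense layer with $n(h)\asymp ne^{-h/2\lambda}$ lies beneath a barometric atmosphere. For every $\Pe$, the upper bound gives
\begin{equation}\label{eq:tail}
n(h)\le Cn\,(1+h/\lambda)^2e^{-h/2\lambda}.
\end{equation}

\head{Result 2 (height and density of the sediment)} \emph{Let $\Lambda_0=\min(\Lambda,\Pe)$. Then}
\begin{equation}\label{eq:front}
\max\left(\Lambda-\Pe,\ \Lambda/6\right)-C\le\frac{H_f}{\lambda}\le\Lambda+2\ln(1+\Lambda_0)+C .
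\end{equation}
\emph{In particular, $H_f=\lambda\Lambda+O(1+\lambda)$, and}
\begin{equation}\label{eq:law}
\rho_m^*=\frac{H\,\Pe}{\Lambda+O(1+\Pe)} .
\end{equation}

\pf Take $h/\lambda=\Lambda+2\ln(1+\Lambda_0)+v$ with $v\ge0$. Then $M(h)\le3(1+\Lambda_0)(1+v)$, and Eq.~\eqref{eq:profile} gives
\begin{equation}\label{eq:up}
\Pr(Y>h)\le n(h)\le C(1+v)^2e^{-v}.
\end{equation}
Integration over $v$ yields the upper bound.

Next, project the centers above $h$ onto the base. Let $Q(d)$ be the probability that a given interval of length $d$ contains no projection, so that $Q(1)=\Pr(Y\le h)$. By translation invariance, $Q(d)$ is the mean of $L^{-1}\sum(\Delta-d)_+$, where the sum runs over the gaps $\Delta$ between projections. This quantity is taken to be 1 if there are no projections. At most $L$ gaps exceed 1, and $(\Delta-1)_+\le\frac23\Delta+(\Delta-3)_+$. Therefore, for $0<\xi\le1$,
\begin{equation}\label{eq:Q}
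Q(1)\le\xi+Q(1+\xi),\qquad Q(1)\le\tfrac23+Q(3).
\end{equation}

If an interval of length $1+\xi$ is empty, no rod enters its central strip of width $\xi$ above $h'$. This region accommodates any rod that has $|\cos\theta|\le\xi/2$ and is centered in the middle half of the strip, at a height between $h+1$ and $h+1+\lambda$. Result~1 gives $z\lambda\ge ce^\Lambda$, so these rods have total weight at least $c\xi^2e^{\Lambda-(h+1)/\lambda}$. Take $h=\lambda(\Lambda-v)-1\ge0$ with $v\ge0$, and $\xi=e^{-v/3}$. Property (iii) and Eq.~\eqref{eq:Q} give
\begin{equation}\label{eq:down}
\Pr\left(Y/\lambda\le\Lambda-\Pe-v\right)\le Ce^{-v/3}.
\end{equation}
Hence $H_f/\lambda\ge\Lambda-\Pe-C$.

If an interval of length 3 is empty, no rod enters its central strip of width 2 above $2h$. For $h\le\lambda\Lambda/2$, this region holds $\lceil A\rceil$ of the boxes of Lemma~1. Their total one-rod weight is at least $cAw(2h)\ge ce^{\Lambda-2h/\lambda}$. Thus $\Pr(Y>h)\ge\frac13-Ce^{2h/\lambda-\Lambda}$. Integration over $0\le h\le\lambda\Lambda/2$ gives $H_f/\lambda\ge\Lambda/6-C$. \pfend

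Once $\Lambda$ exceeds an absolute constant, Eq.~\eqref{eq:front} gives $\rho_m^*\asymp H\Pe/\Lambda$ at all rates. The density is thus linear in $u$ up to a logarithm, and it falls logarithmically with the load. A decrease with $\rho_i$ was indeed observed in Ref.~\cite{Lebovka}. A pure power law does not hold throughout zone I. Between $\Pe=1/n$ and $\Pe=1$, the denominator of Eq.~\eqref{eq:law} grows from $\ln n+O(1)$ to $2\ln n+O(1)$, so a fit over this range has an exponent slightly below 1 for large $n$.

Equations~\eqref{eq:up} and~\eqref{eq:down} also give $\langle|Y-\lambda\Lambda|\rangle\le C(1+\lambda)$. By Markov's inequality, the front at fixed $N$ is then within $C(1+\lambda)/\epsilon$ of $\lambda\Lambda$ for all $N$ outside a set of probability $\epsilon$.

The $O(1)$ term in zone I depends on the homogeneous fluid. Let $\Xi_D(z,\ell)$ be the partition function of rods of length $\ell$ inside a plane region $D$, without gravity. By (i), the limit
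\[
p(z)=\frac{P}{k_BT}=\lim_{R\to\infty}R^{-2}\ln\Xi_{B_R}(z,1)
\]
exists. The cell and box estimates of Lemma~1, with $\kappa=1/4$, give $p(z)\asymp\Phi(z)$. Moreover,
\begin{equation}\label{eq:tile}
\ln\Xi_{B_R}(z,1)\ge(R-1)^2p(z),\qquad
\ln\Xi_D(z,\ell)\le|D|\,\ell^{-2}p(z\ell^2)
\end{equation}
for any quadrilateral $D$ of area $|D|$. The first inequality follows from (i) by sorting centers into squares of side $R-1$. The second follows by tiling the plane with congruent copies of $D$ and rescaling lengths by $\ell$.

\head{Result 3 (dense needles)} \emph{There is a constant $0<K<\infty$ such that, as $z\to\infty$,}
\begin{equation}
p(z)\sim K\sqrt z,\qquad \rho\sim\tfrac12K\sqrt z,\qquad \frac{P}{\rho k_BT}\to2 .
\end{equation}

\pf Put $K=\liminf p(z)/\sqrt z$, which is positive and finite. Let $D$ be a trapezoid in a horizontal strip of width $\epsilon<1/10$, and let $\ell=1-4\epsilon$. A rod of length $\ell$ in $D$ has a horizontal projection of at least $\ell_1=(\ell^2-\epsilon^2)^{1/2}$. Apply (iv) with $r=1$ and $s<1$, and trim the rods to length $\ell_1$. Since $J\ge s^2$, Eq.~\eqref{eq:tile} for the compressed trapezoid gives $\ln\Xi_D(z,\ell)\le s|D|\ell_1^{-2}p(z\ell_1^2/s^2)$. Letting $s\to0$ along a sequence that attains the lower limit yields
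\begin{equation}\label{eq:thin}
\ln\Xi_D(z,\ell)\le K\sqrt z\,|D|/\ell_1\qquad\text{for every }z .
\end{equation}

Now let $Z_N$ refer to the square $B_R$, so that $\sum t^NZ_N\le\exp(C_1R^2\sqrt{tz})$ with an absolute constant $C_1$. Put $N_0=C_1R^2\sqrt{ez}$. The choices $t=e$ and $t=\epsilon^2$ give, respectively,
\begin{equation}
\sum_{N>N_0}Z_N\le1,\qquad
\sum_{k\le\epsilon N_0}Z_k\le\exp\left[CR^2\epsilon\ln(1/\epsilon)\sqrt z\right].
\end{equation}
Assign each configuration with $N\le N_0$ to a family from Lemma~2. Replace the enclosed rods by their cores and drop their interaction with the other rods. Then
\begin{equation}
\Xi_{B_R}(z,1)\le1+\sum_{\text{families}}\Big(\sum_{k\le\epsilon N_0}Z_k\Big)\prod_{D}\Xi_D(z,\ell).
\end{equation}
The number of families is independent of $z$. Equations~\eqref{eq:tile} and~\eqref{eq:thin} therefore give
\begin{equation}
(R-1)^2\limsup_{z\to\infty}\frac{p(z)}{\sqrt z}\le\frac{K(R^2+\epsilon)}{\ell_1}+CR^2\epsilon\ln\frac1\epsilon .
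\end{equation}
Letting $\epsilon\to0$ and then $R\to\infty$ proves that $p\sim K\sqrt z$. The convex functions $t\mapsto p(ze^t)/\sqrt z$ converge to $Ke^{t/2}$, so their one-sided derivatives converge too. This gives the statement for $\rho=dp/d\ln z$. \pfend

The proof does not assume nematic order. The prediction $z/\rho\propto\rho$ agrees with the simulations of Ref.~\cite{Khandkar}, where this ratio, in the units used there, is 32.3 at $\rho=9.4$ and 39.0 at $\rho=11.4$.

\head{Result 4 (weak gravity)} \emph{Let $\Pe\to0$, while $n\Pe$, $L$, and $H/\lambda-\Lambda$ tend to infinity at arbitrary relative rates. Then $n(\lambda s)/n\to e^{-s/2}$ for every $s\ge0$, $\bar y/\lambda\to2$, and}
\begin{equation}
\frac{H\,\Pe}{\rho_m^*}=\frac{H_f}{\lambda}=\ln\frac{\pi n^2\Pe}{K^2}+\gamma_E+o(1),
\end{equation}
\emph{where $\gamma_E$ is Euler's constant.}

\pf Result~1 gives $z\asymp(n\Pe)^2\to\infty$. Multiply the activity above the height $\lambda s$ by $e^t$, and divide the cell into squares of side $R$, as is usual for slowly varying fields~\cite{Marchioro}. By Eq.~\eqref{eq:tile}, the rods inside a square contribute at least $(R-1)^2p(z_{\min})$ to $\ln\Xi$. The rods centered in it contribute at most $(R+1)^2p(z_{\max})$. Here $z_{\min}$ and $z_{\max}$ are the extreme activities in the square. The resulting Riemann sums are dominated, because $p\le C\sqrt z$. Applying Result~3 and then letting $R\to\infty$ gives
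\begin{equation}
\frac{\ln\Xi}{L\lambda\sqrt z}\to K\left(\int_0^se^{-v/2}dv+e^{t/2}\int_s^\infty e^{-v/2}dv\right).
\end{equation}
By convexity, this limit can be differentiated at $t=0$, so $n(\lambda s)\sim K\lambda\sqrt z\,e^{-s/2}$. This proves the profile and shows that $\pi z\lambda\sim\pi n^2\Pe/K^2$. The limit of $\bar y/\lambda$ follows from Eq.~\eqref{eq:tail} by dominated convergence.

Now take $h=\lambda[\ln(\pi z\lambda)+v]$ with fixed $v$. The one-rod weight above $h$ in a unit column tends to $e^{-v}$. By the insertion formula~\cite{Widom}, the $k$th factorial moment of the number of rods there is the weighted integral, over $k$ test rods, of the probability that they intersect neither each other nor the rods present. The same formula bounds the mean number of centers within unit distance of a test rod by $\pi^2ze^{-(h-1)/\lambda}=O(\Pe)$. Mutual intersections of test rods also have weight $O(\Pe)$. The moments thus tend to $e^{-kv}$, and the number of rods is asymptotically Poisson. Hence $\Pr(Y\le h)\to\exp(-e^{-v})$, the Gumbel law with mean $\gamma_E$. The tail bounds~\eqref{eq:up} and~\eqref{eq:down} ensure convergence of the mean. \pfend

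In zone II, the sediment can be thinner than one rod length, and the slice picture does not apply. Nevertheless, the length $2\lambda$ appears again.

\head{Result 5 (strong gravity)} \emph{Let $H=\infty$. For all $n$, $L$, and $\lambda$,}
\begin{equation}\label{eq:S}
\bar y\ge\lambda(1+S),\qquad 1-S\le C\,\Pe^{-2}.
\end{equation}
\emph{For $\Pe\ge2$,}
\begin{equation}\label{eq:mean}
-\frac{C}{\Pe^2}\le\frac{\bar y}{\lambda}-2\le C\left(\frac{\ln^2\Pe}{\Pe^2}+\frac1{\sqrt L}\right).
\end{equation}

\pf Apply (iv) with $r=1$ and $s>1$, and trim the rods to unit length. This maps admissible configurations one-to-one into admissible ones, so $\langle\prod_iJ_ie^{-(s-1)y_i/\lambda}\rangle\le1$. Jensen's inequality gives $\overline{\ln J}\le(s-1)\bar y/\lambda$. At $s=1$, $\partial_s\ln J=1+\cos2\theta$, which proves the first inequality in Eq.~\eqref{eq:S}. Equations~\eqref{eq:floor} and~\eqref{eq:tail} give $1-S=2\,\overline{\sin^2\theta}\le8\,\overline{y^2}\le C\lambda^2$. The lower bound in Eq.~\eqref{eq:mean} follows.

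Since $\bar y\le C\lambda$, the upper bound needs proof only for small $\lambda$. Write $\Xi(L)$ for the partition function with any real period $L$, and $\Xi_w(L)$ for that between side walls. Unrolling the period gives $\Xi_w(L)\le\Xi(L)\le\Xi_w(L+1)$. By (i), $\psi=\lim L^{-1}\ln\Xi_w(L)$ exists, and $\psi(L-1)\le\ln\Xi_w(L)\le\psi L$. Thus
\begin{equation}\label{eq:psi}
|\ln\Xi(L)-\psi L|\le\psi\le Cn ,
\end{equation}
where the last step uses Lemma~1 and Result~1.

Let $s=1-\epsilon\ge1/2$, and let $\Xi'$ refer to the parameters $s^2z$ and $\lambda/s$. Then $\Xi'/\Xi=\langle s^{2N}\exp(\epsilon\sum y_i/\lambda)\rangle$, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\ln\Xi'-\ln\Xi\ge nL\left[\epsilon\,\bar y/\lambda+2\ln(1-\epsilon)\right].
\end{equation}
To bound $\Xi'$, split the rods at a height $h\le1/4$ and use (i). For $\lambda\le1/8$, the two systems have the same $w(0)$. By Lemma~1, the upper rods contribute at most $CLn(1+h/\lambda)^2e^{-h/4\lambda}$ to $\ln\Xi'$.

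The lower rods have $\sin^2\theta\le4h^2$. Apply (iv) to them with this $s$ and with $r=1+8\epsilon h^2$. Then $q^2\ge r^2(1-4h^2)+4h^2s^2\ge1$, so they can be trimmed to unit length. Also, $J\ge s^2$, and the map turns the sedimentation length $\lambda/s$ into $\lambda$. Their partition function is therefore at most $\Xi(rL)$. Equations~\eqref{eq:psi} and~\eqref{eq:jensen} now give
\begin{equation}
\frac{\bar y}{\lambda}\le2+C\left[\epsilon+h^2+\frac1{\epsilon L}+\frac{(1+h/\lambda)^2}{\epsilon}\,e^{-h/4\lambda}\right].
\end{equation}
The choice $\epsilon=\max(\lambda^2,L^{-1/2})$, $h=16\lambda\ln(1/\lambda)$ completes the proof. \pfend

Both bounds are uniform in the load. Thus a wide sediment in strong gravity has mean height $2\lambda$ however many rods it holds.

The last result concerns a fixed number of rods, as in the simulations, and includes the conductivity. Consider the bottom layer $0<y<\delta$ with $\delta/\lambda$ fixed. Let the rods be perfect conductors in a matrix of unit conductivity. Then
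\begin{equation}
\sigma_x=\frac L\delta\inf\int|\nabla\phi|^2dx\,dy,\qquad
\sigma_y=\frac\delta L\inf\int|\nabla\phi|^2dx\,dy ,
\end{equation}
where the integrals run over the layer and the potential $\phi$ is constant on each rod. It drops by 1 over a period for $\sigma_x$, and between the faces of the layer for $\sigma_y$. Call the layer \emph{bridged} if every vertical line meets a rod inside it.

\head{Result 6 (exact exponents)} \emph{Fix $N\ge1$, $L$, and a finite $H$, and let $\Pe\to\infty$. Then $\rho_m^*/\Pe$ and $(1-S)\Pe^2$ have finite positive limits, and}
\begin{equation}
\beta=\frac{d\ln\rho_m^*}{d\ln\Pe}\to1 .
\end{equation}
\emph{If $N>L$, the probability of bridging has a positive limit. Given bridging, $\sigma_y$ and $\sigma_x/\Pe^2$ are bounded away from zero and infinity in probability.}

\pf Put $y_i=\lambda\eta_i$, $\theta_i=\lambda\tau_i$, and $U=\sum\eta_i$. In the $(x,\eta)$ plane, rod $i$ tends to the segment with ends $(x_i\pm\frac12,\eta_i\pm\frac12\tau_i)$. The weight $\chi e^{-U}$ converges almost everywhere. By Eq.~\eqref{eq:floor}, it is dominated by $e^{-U}$ on the region $|\tau_i|\le\pi\eta_i$. Hence the distribution converges in total variation, and averages of polynomially bounded quantities converge. This gives the two limits.

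For fixed $x_i$, the limiting admissible set is a cone in the $2N$ variables $(\eta_i,\tau_i)$. In the limit, $U$ therefore has the gamma distribution with mean and variance $2N$, and it is independent of $Y/(\lambda U)$. Differentiating the Boltzmann weight gives
\begin{equation}
\beta=\frac{d\ln H_f}{d\ln\lambda}=\frac{\mathrm{Cov}(Y,U)}{\langle Y\rangle}\to\frac{\mathrm{Var}\,U}{\langle U\rangle}=1 .
\end{equation}

For $N>L$, the bridged limiting configurations contain an open set, so they have positive probability. Fix a generic one. Its segments are disjoint from each other and from the base. Both conduction problems thus have Lipschitz trial potentials $\phi(x,\eta)$ that are constant near each segment. These remain admissible for small $\lambda$, with energy $\int(\lambda\phi_x^2+\lambda^{-1}\phi_\eta^2)\,dx\,d\eta=O(1/\lambda)$. Hence $\sigma_y=O(1)$ and $\sigma_x=O(\lambda^{-2})$. Also, $\sigma_y\ge1$, since the rods only add constraints on $\phi$.

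A chain of at most $N$ rods goes once around the period. For small $\lambda$, the projections of successive rods overlap by at least some $\xi>0$. The potential differences along the chain add up to 1, so one of them is at least $1/N$. On each vertical line through that overlap, the Cauchy--Schwarz inequality gives $\int\phi_y^2\,dy\ge1/(N^2\delta)$. Thus $\sigma_x\ge L\xi/(N\delta)^2$. These bounds hold for almost every bridged limiting configuration, and the convergence in total variation gives the statement in probability. \pfend

The fitted exponent in Eq.~\eqref{eq:fit} is within its error bar of the exact value. Result~6 also shows that the power $\Pe^{-2}$ in Eq.~\eqref{eq:S} cannot be improved at fixed $N$. The anisotropy $\sigma_x/\sigma_y$ is of order $u^2$ because the current crosses thin gaps between overlapping rods. The same geometric mechanism is known for membranes filled with aligned flakes~\cite{Cussler}.

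\section{Conclusion\label{sec:conclusion}}

The equilibrium sediment of 2D hard needles has been treated directly from the Boltzmann distribution. Its height is $\lambda\ln[n+n^2/(1+\lambda)]+O(1+\lambda)$, uniformly in all parameters. This replaces the fitted power law and supplies the dependence on the initial density. In zone I, the limiting dense profile is $e^{-y/2\lambda}$, and the height is known through its constant term, in terms of one number $K$ from the equation of state. Deep in zone II, $\beta=1$, the mean height of a rod is $2\lambda$, $1-S\propto u^{-2}$, and a bridged film has an anisotropy of order $u^2$.

Several questions remain open. The constant $K$ has not been evaluated. When $\Pe$ exceeds $\ln n$, the height of the front is determined only up to a constant factor. Results 1--5 fix the mean number of rods, and the front estimate has been transferred only to typical values of $N$. The conductivity law refers to ideal conductors of zero width rather than to a finite mesh. The kinetics of settling, including the porous transient states seen in simulations, lies outside this equilibrium analysis.

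\end{document}
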